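\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{variant}[thm]{Variant}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Set up}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\w}{\omega}
\newcommand{\Dl}{\Delta}
\newcommand{\ot}{\otimes}
\newcommand{\sm}{\setminus}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ai}{\sqrt{-1}}
\newcommand{\rdb}{\overline{\partial}}
\newcommand{\go}{g^\circ_{\CO(1)}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Supp}{Supp}
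\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Extension of twisted Hodge metrics by relative duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note concerns the Hodge metric on $R^qf_*(K_{X/Y}\ot E)$, where
$f:X\lra Y$ is a K\"ahler morphism and $E$ is a Nakano semi-positive vector
bundle. Where $f$ is smooth, this metric has semi-positive curvature, by
Berndtsson \cite{B} for $q=0$ and by Mourougane and Takayama \cite{MT08} for
all $q$. The latter authors showed in \cite{MT09} that the positivity persists
across the singular fibers, in the sense of singular metrics. We give a short
proof of their extension theorem.

We begin with the notation and the known facts that enter its statement.

\begin{setup}\label{basic}
(1) The map $f:X\lra Y$ is holomorphic, proper and surjective, with connected
fibers $X_y$. Here $X$ and $Y$ are connected complex manifolds of dimensions
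$n+m$ and $m$. We assume that $f$ has a \emph{relative K\"ahler form} $\w_f$.
This is a closed real $(1,1)$-form on $X$ which, locally over $Y$, becomes
K\"ahler after adding $f^*(\ai\partial\rdb\psi)$ for some smooth
plurisubharmonic function $\psi$. The critical values of $f$ form a nowhere
dense closed analytic set $\Dl\subset Y$.

(2) Given a Nakano semi-positive holomorphic vector bundle $(E,h)$ on $X$ and
an integer $0\le q\le n$, we put
$$
F^j=R^jf_*(K_{X/Y}\ot E),\qquad F=F^q,\qquad F^*=\sHom(F,\CO_Y).
$$
On $Y\sm\Dl$ each $F^j$ is locally free, and restriction identifies its fiber
at $y$ with $H^j(X_y,K_{X_y}\ot E)$ (\cite[4.9]{MT08}). We write
$S_q\subset\Dl$ for the set where $F$ is not locally free. It has codimension
at least $2$, because $F$ is torsion free (\cite{Ko1}, \cite{Tk}). Let
$\pi:\BP(F|_{Y\sm S_q})\lra Y\sm S_q$ be the bundle of one-dimensional
quotients, with its tautological quotient $\pi^*F\lra\CO(1)$.

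(3) The data $\w_f$ and $h$ determine the Hodge metric $g$ on $F|_{Y\sm\Dl}$
(see \S\ref{defhodge}). It is smooth and Nakano semi-positive
(\cite[1.2]{B}, \cite[1.1]{MT08}). Hence the quotient metric $\go$ that it
induces on $\CO(1)$ over $\pi^{-1}(Y\sm\Dl)$ has semi-positive curvature.
\end{setup}

\begin{thm}\label{main}
In Set up \ref{basic}, for any choice of $\w_f$, the metric $\go$ extends to a
singular Hermitian metric with semi-positive curvature on $\CO(1)$ over the
whole of $\BP(F|_{Y\sm S_q})$.
\end{thm}

This contains both parts of the main theorem \cite[1.2]{MT09}. The
\emph{polarized case} there is the same assertion under an extra hypothesis:
over the complement of a set of codimension at least $2$ in $Y$, the set
$f^{-1}(\Dl)$ is a divisor with simple normal crossing support. The
\emph{unpolarized case} asks, over each relatively compact open set
$Y_0\subset Y$, for a semi-positively curved singular metric on $\CO(1)$ that
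is smooth over $Y_0\sm\Dl$. It follows by choosing any $\w_f$ and restricting.
We also recover the algebraic consequence \cite[1.3]{MT09}.

\begin{thm}\label{algebraic}
In Set up \ref{basic}, suppose that $Y$ is projective. Then $F$ is weakly
positive over $Y\sm\Dl$ in the sense of Viehweg.
\end{thm}

Results of this kind go back to Fujita \cite{Ft}, who bounded the Hodge metric
of $f_*K_{X/Y}$ from below when $Y$ is a curve. For trivial $E$, Kawamata
\cite{Ka} and Koll\'ar \cite{Ko2} treated bases of higher dimension through
variations of Hodge structure. The proof in \cite{MT09} follows Fujita. To
handle non-reduced fibers, it uses resolution of singularities, a semi-stable
reduction, the Cohen--Macaulay property of sheaves of forms on toric
singularities, and a harmonic theory for degenerate K\"ahler forms. Later work
is organized around $L^2$ extension. For $q=0$ and line bundles with singular
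metrics, P\u{a}un--Takayama \cite{PT} and Hacon--Popa--Schnell \cite{HPS}
obtain the lower bound from the Ohsawa--Takegoshi theorem. For all $q$,
Takayama \cite{Ta} proved that $F$ is singular Griffiths semi-positive and has
the minimal extension property (we rely on the account in
\cite[Remark 1.9]{QZZ}). Qing--Zhou--Zhu \cite{QZZ} obtain these properties for
pseudo-effective line bundles from an optimal $L^2$ extension theorem for
cohomology classes; see also Watanabe \cite{W}. These papers go beyond
Theorem \ref{main} in several directions. The contribution of this note is the
proof, not the statement.

The method is as follows. One has to show that a holomorphic section $\xi$ of
$F^*$ has locally bounded norm near $\Dl$, and one may discard a set of
codimension $2$. Outside such a set, relative duality lifts $\xi$ to
$R^{n-q}f_*E^*$. Thus $\xi$ is integration against an $E^*$-valued
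$(0,n-q)$-form $\beta$ which is smooth on the total space, \emph{including the
singular fibers}. The Cauchy--Schwarz inequality then gives
$$
|\xi(y)|_{g^*}\le \operatorname{Vol}(X_y)^{1/2}\,\sup_{X_y}|\beta|,
$$
and the volume does not depend on $y$. We never modify $X$ or $Y$, we need no
local description of the singular fibers, and we use no $L^2$ extension
theorem. Apart from the smooth case recalled in Set up \ref{basic}, the proof of
Theorem \ref{main} rests on two classical results: duality for proper maps
\cite{RRV}, a statement on coherent sheaves in which no metric appears, and the
removal of singularities of plurisubharmonic functions \cite{GR}.

The ingredients have precedents. Koll\'ar \cite{Ko2} uses the duality between
$R^qf_*K_{X/Y}$ and $R^{n-q}f_*\CO_X$ in his description of these sheaves as
canonical extensions. Berndtsson--P\u{a}un--Wang \cite[\S 9]{BPW} bound the
fiberwise norm of a class near singular fibers by restricting a representative
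from the total space. Forms representing functionals on higher direct images
also occur in \cite[Lemma 5.2]{QZZ}, where they serve to prove singular Nakano
semi-positivity.

\section{Hodge Metric}

\subsection{Definition}\label{defhodge}

For $y\notin\Dl$, let $\|\cdot\|_y$ be the $L^2$ norm of forms on $X_y$ with
values in $E$ or $E^*$, taken with respect to $\w_f|_{X_y}$ and $h$.

We recall the construction of $g$ from \cite[4.2, 5.1]{MT08}. Take a small ball
$V\subset Y\sm\Dl$ with coordinates $t$, and put
$dt=dt_1\wedge\dots\wedge dt_m$. Let $\w=\w_f+f^*(\ai\partial\rdb\psi)$ be
K\"ahler on $f^{-1}(V)$. For $u\in H^0(V,F)$, the class
$u\ot dt\in H^q(f^{-1}(V),K_X\ot E)$ has a harmonic representative in the sense
of Takegoshi. It has the form
$$
\frac{c_{n+m-q}}{q!}\,\w^q\wedge\sigma\wedge f^*dt,\qquad c_p=(\ai)^{p^2},
$$
with $\sigma$ an $E$-valued $(n-q,0)$-form. By definition,
$$
|u(y)|_g^2=\int_{X_y}\frac{c_{n-q}}{q!}\,\w^q\wedge\sigma\wedge h\overline\sigma
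=\big\|\sigma|_{X_y}\big\|_y^2 .
$$
Up to a constant of modulus one, the class $u(y)$ is represented by
$(\w^q\wedge\sigma/q!)|_{X_y}$. Up to another such constant, this form is the
Hodge star of $\sigma|_{X_y}$, so the two have the same norm. Therefore, for
$y\notin\Dl$:
\begin{equation}\label{rep}
\begin{gathered}
\text{every $u\in H^q(X_y,K_{X_y}\ot E)$ is represented by a smooth}\\
\text{$\rdb$-closed $E$-valued $(n,q)$-form $\alpha$ with $\|\alpha\|_y=|u|_g$.}
\end{gathered}
\end{equation}
This is all that we need from the definition. The dual metric on
$F^*|_{Y\sm\Dl}$ is denoted by $g^*$.

\subsection{Localization}

The sheaves $F^j$ are coherent by Grauert's theorem. Put
$$
Z=\bigcup_{i\ge2,\ j\ge0}\Supp\sExt^i(F^j,\CO_Y)\ \subset\ \Dl .
$$
Only finitely many terms are non-empty, so $Z$ is a closed analytic set.
Moreover $\codim_YZ\ge2$. Indeed, the localization of $\CO_{Y,y}$ at a prime of
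height at most $1$ is a field or a discrete valuation ring, and over such a ring
$\mathrm{Ext}^i$ vanishes for $i\ge2$. Over a small ball around any point of
$Y\sm Z$ we are thus in the following situation.

\begin{setup}\label{local}
In addition to Set up \ref{basic}, we require:

(1) $Y$ is a ball in $\BC^m$, and $K_{X/Y}$ is identified with $K_X$ by means
of $dt$;

(2) $X$ carries a K\"ahler form $\w$ that agrees with $\w_f$ on the smooth
fibers;

(3) $\sExt^i(F^j,\CO_Y)=0$ for all $i\ge2$ and all $j$.
\end{setup}

\begin{thm}\label{bdd}
In Set up \ref{local}, let $\xi\in H^0(Y,F^*)$. Every point $y_0\in Y$ has a
neighbourhood $W'$ such that $|\xi|_{g^*}$ is bounded on $W'\sm\Dl$.
\end{thm}

This is proved in \S\S\ref{duality}--\ref{estimate}. We first deduce the main
theorem from it.

\subsection{Plurisubharmonic extension}\label{psh}

Let $A$ be a nowhere dense closed analytic subset of a complex manifold $M$, and
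let $\varphi$ be plurisubharmonic on $M\sm A$. By \cite{GR}, $\varphi$ has a
unique plurisubharmonic extension to $M$ in each of the following cases:
\begin{itemize}
\item[(a)] $\varphi$ is bounded above near every point of $A$;
\item[(b)] $\codim_MA\ge2$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $F$ has rank $r\ge1$. Let $\xi_1,\dots,\xi_r$ be a frame of
$F^*$ on an open set $U\subset Y\sm S_q$. It gives a chart $U\times\BC^{r-1}$
of $\BP(F|_{Y\sm S_q})$, on which $\CO(-1)\subset\pi^*F^*$ is generated by
$\xi_r+\sum_{i<r}a_i\xi_i$. Such charts cover $\BP(F|_{Y\sm S_q})$. In the dual
frame of $\CO(1)$ we have $\go=e^{-\varphi}$, where
$$
\varphi(y,a)=\log\Big|\xi_r(y)+\sum_{i<r}a_i\xi_i(y)\Big|^2_{g^*}.
$$
By Set up \ref{basic}\,(3), $\varphi$ is plurisubharmonic on
$(U\sm\Dl)\times\BC^{r-1}$. By Theorem \ref{bdd}, applied to each $\xi_i$, and
the triangle inequality, it is bounded above near every point of
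$(U\sm Z)\times\BC^{r-1}$. So it extends to this set by (a), and then to
$U\times\BC^{r-1}$ by (b). On the overlap of two charts, the two weights differ
over $Y\sm\Dl$ by $\log|\gamma|^2$, where $\gamma$ is the transition function of
$\CO(1)$. By uniqueness the same holds for their extensions. The extended
weights therefore define the required metric.
\end{proof}

\section{Relative Duality}\label{duality}

We use the duality theorem of Ramis, Ruget and Verdier, in the special case of
manifolds. It is the analytic counterpart of Grothendieck duality.

\begin{thm}[\cite{RRV}]\label{RRV}
Let $f:X\lra Y$ be a proper holomorphic map of complex manifolds, and let
$n=\dim X-\dim Y$. There is a morphism $\Tr:Rf_*K_{X/Y}[n]\lra\CO_Y$ in the
derived category of $\CO_Y$-modules such that, for every coherent sheaf $\CG$
on $X$, applying $Rf_*$ and composing with $\Tr$ gives an isomorphism
$$
Rf_*R\sHom(\CG,K_{X/Y}[n])\ \cong\ R\sHom(Rf_*\CG,\CO_Y).
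$$
\end{thm}

Let $\tr:R^nf_*K_{X/Y}\lra\CO_Y$ be the $\CO_Y$-linear map induced by $\Tr$. We
shall not need to know how it is constructed or normalized.

In this section and the next we work in Set up \ref{local}. The volume
\begin{equation}\label{vol}
v=\int_{X_y}\frac{\w^n}{n!}>0
\end{equation}
is independent of $y\in Y\sm\Dl$. This follows from Stokes' theorem, since $\w$
is closed and $f$ is a differentiable fiber bundle over the connected set
$Y\sm\Dl$.

\begin{prop}\label{form}
Let $\xi\in H^0(Y,F^*)$ and $y_0\in Y$. There are a neighbourhood $W$ of $y_0$
and a smooth $\rdb$-closed $E^*$-valued $(0,n-q)$-form $\beta$ on $f^{-1}(W)$
such that
\begin{equation}\label{pair}
\langle\xi(y),[\alpha]\rangle=\int_{X_y}\alpha\wedge\beta|_{X_y}
\end{equation}
for all $y\in W\sm\Dl$ and all smooth $\rdb$-closed $E$-valued $(n,q)$-forms
$\alpha$ on $X_y$.
\end{prop}

\begin{proof}
The signs $\pm$ below depend only on $n$, $m$ and $q$.

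\emph{Step 1: lifting $\xi$.}
Put $C=Rf_*(K_{X/Y}\ot E)$. Apply Theorem \ref{RRV} to $\CG=K_{X/Y}\ot E$, and
take cohomology sheaves in degree $-q$. We obtain
\begin{equation}\label{edge}
R^{n-q}f_*E^*\ \cong\ \CH^{-q}R\sHom(C,\CO_Y)\ \lra\ \sHom(F^q,\CO_Y)=F^*,
\end{equation}
where the arrow sends a local morphism $C\to\CO_Y[-q]$ to the map it induces on
$\CH^q$. By the description of the isomorphism in Theorem \ref{RRV}, the
composite sends a germ $b$ to the functional $u\mapsto\pm\tr(u\cup b)$.

The arrow in \eqref{edge} is the edge map of the spectral sequence
$$
E_2^{i,-j}=\sExt^i(F^j,\CO_Y)\ \Longrightarrow\ \CH^{i-j}R\sHom(C,\CO_Y),
$$
so its image is $E_\infty^{0,-q}\subset E_2^{0,-q}=F^*$. By Set up
\ref{local}\,(3), only the columns $i=0,1$ can be non-zero. Hence all the
differentials vanish, and \eqref{edge} is surjective. On some neighbourhood $W$
of $y_0$ we can therefore write
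$$
\langle\xi,u\rangle=\tr(u\cup b)\quad\text{for all local sections $u$ of $F|_W$},
$$
with $b\in H^{n-q}(f^{-1}(W),E^*)$. As $f^{-1}(W)$ is a manifold, Dolbeault's
theorem represents $b$ by a smooth $\rdb$-closed $E^*$-valued $(0,n-q)$-form
$\beta_0$ on $f^{-1}(W)$.

\emph{Step 2: the trace on a smooth fiber.}
The $\rdb$-closed $(n+m,n)$-form $(\w^n/n!)\wedge f^*dt$ defines a section
$\kappa$ of $R^nf_*K_{X/Y}$ on all of $Y$. Thus $\lambda=\tr(\kappa)$ is a
holomorphic function on all of $Y$.

Let $y\notin\Dl$. The fiber of $R^nf_*K_{X/Y}$ at $y$ is $H^n(X_y,K_{X_y})$, by
Set up \ref{basic}\,(2) for the trivial bundle. Since $X_y$ is connected,
integration identifies this space with $\BC$. So the linear form that $\tr$
induces on it is a multiple of $\int_{X_y}$. Evaluating on
$\kappa(y)=\pm[\w^n/n!]$ and using \eqref{vol}, we find that the factor is
$\pm\lambda(y)/v$.

Now let $y\in W\sm\Dl$ and $\alpha$ be as in the statement, and choose a local
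section $u$ of $F$ with $u(y)=[\alpha]$. Cup product commutes with restriction
to $X_y$, so $(u\cup b)(y)=\pm[\alpha\wedge\beta_0|_{X_y}]$. Hence
$$
\langle\xi(y),[\alpha]\rangle=\tr(u\cup b)(y)
=\pm\frac{\lambda(y)}{v}\int_{X_y}\alpha\wedge\beta_0|_{X_y}.
$$
The form $\beta=\pm v^{-1}(f^*\lambda)\,\beta_0$ has the required properties.
\end{proof}

\section{Uniform Estimate}\label{estimate}

\begin{proof}[Proof of Theorem \ref{bdd}]
Take $W$ and $\beta$ from Proposition \ref{form}, and let $W'\Subset W$ be a
neighbourhood of $y_0$. Since $f$ is proper, the pointwise norm of $\beta$ with
respect to $\w$ and $h$ is bounded on $f^{-1}(W')$ by a constant $N$.
Restriction to a submanifold does not increase the pointwise norm of a form.
Hence, by \eqref{vol},
$$
\big\|\beta|_{X_y}\big\|_y\le N\sqrt v\qquad\text{for all }y\in W'\sm\Dl .
$$
Given such a point $y$ and $u\in H^q(X_y,K_{X_y}\ot E)$, choose $\alpha$ as in
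\eqref{rep}. By \eqref{pair} and the Cauchy--Schwarz inequality,
$$
|\langle\xi(y),u\rangle|\le\|\alpha\|_y\,\big\|\beta|_{X_y}\big\|_y
\le N\sqrt v\,|u|_g .
$$
That is, $|\xi|_{g^*}\le N\sqrt v$ on $W'\sm\Dl$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{rem}
To restrict a class with values in $K_X\ot E$ to a fiber, one must divide by
$f^*dt$, which vanishes at the critical points of $f$. A direct estimate of $g$,
as in \cite{MT09}, is therefore sensitive to the multiplicities of the singular
fibers. A class with values in $E^*$ is restricted by pull-back, with no
division. This is why the multiplicities play no role above.
\end{rem}

\section{Proof of Theorem \ref{algebraic} and Variants}

\subsection{Proof of Theorem \ref{algebraic}}

As in \cite[\S 6.1]{MT09}, this is a standard consequence of Theorem
\ref{main}. We use two results of Demailly \cite[1.5, 5.1]{D}.
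\begin{itemize}
\item[(i)] The complement of a closed analytic set in a compact K\"ahler
manifold has a complete K\"ahler metric.
\item[(ii)] Let $(P,\w_P)$ be a K\"ahler manifold that admits some complete
K\"ahler metric. Let $L$ be a line bundle on $P$ with a singular metric of
curvature at least $\w_P$. Then every $\rdb$-closed $L^2$ form of type
$(\dim P,1)$ with values in $L$ equals $\rdb w$ for some $L^2$ form $w$.
\end{itemize}

Write $\widehat S^kF$ for the double dual of $\mathrm{Sym}^kF$. Weak positivity
over $Y\sm\Dl$ means the following (\cite[2.13]{V}): for every ample line bundle
$A'$ and every integer $a>0$, there is an integer $b>0$ such that the global
sections of $\widehat S^{ab}F\ot A'^{\,b}$ generate it over $Y\sm\Dl$. It
suffices to find one line bundle $A$ such that $\widehat S^kF\ot A$ is generated
over $Y\sm\Dl$ for all $k\ge1$. One then takes $b$ with $A'^{\,b}\ot A^{-1}$
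globally generated, and $k=ab$.

We may assume that $m\ge1$ and that $F$ has rank $r\ge1$. Choose a very ample
line bundle $H$ such that $F\ot H$ is globally generated. Then
$P=\BP(F|_{Y\sm S_q})$ embeds in some $Y\times\BP^\ell$, and
$B=\CO(1)\ot\pi^*H^2$ is the restriction of $H\boxtimes\CO_{\BP^\ell}(1)$. So
$B$ has a smooth metric whose curvature $\w_P$ is a K\"ahler form. Since $\pi$
is proper, adding to $\w_P$ the pull-back of a complete K\"ahler form on
$Y\sm S_q$, given by (i), yields a complete K\"ahler form on $P$. Put
$$
A=K_Y\ot\det F\ot H^{2r+m},\qquad L=\CO(k)\ot B^r\ot\pi^*H^m .
$$
As $K_P=\CO(-r)\ot\pi^*(K_Y\ot\det F)$, we have $K_P\ot L=\CO(k)\ot\pi^*A$.

Fix $y\in Y\sm\Dl$, and let $(s_i)$ be a basis of the sections of $H$ that
vanish at $y$. Give $H^m$ the metric with local weight $m\log\sum|s_i|^2$. It is
semi-positively curved and smooth away from $y$, and it is comparable to
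$|t|^{-2m}$ in coordinates $t$ centered at $y$. Together with the metric on $B$
and the metric of Theorem \ref{main}, it gives $L$ a singular metric of
curvature at least $\w_P$, smooth over $Y\sm(\Dl\cup\{y\})$.

Let $s$ be a holomorphic section of $\mathrm{Sym}^kF\ot A$ on a ball
$V\subset Y\sm\Dl$ around $y$, viewed as a section of $K_P\ot L$ on
$\pi^{-1}(V)$. Let $\rho$ be the pull-back of a smooth function with compact
support in $V$ and equal to $1$ near $y$. The form $\rdb(\rho s)$ has compact
support in the set where the metric of $L$ is smooth. By (ii) it equals
$\rdb w$ with $w\in L^2$. Near $\pi^{-1}(y)$ the section $w$ is holomorphic and
$|w|^2|t|^{-2m}$ is integrable, so $w$ vanishes on $\pi^{-1}(y)$. Hence
$\rho s-w$ defines a holomorphic section of $\mathrm{Sym}^kF\ot A$ on $Y\sm S_q$
with value $s(y)$ at $y$. Since $\codim_YS_q\ge2$, it extends to a section of
the reflexive sheaf $\widehat S^kF\ot A$ on $Y$. As $y$ and $s(y)$ are
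arbitrary, the theorem follows. \qed

\subsection{Variants}

The same estimate gives the singular Griffiths semi-positivity of $g$ in the
sense of \cite{PT}, \cite{HPS}; compare \cite{Ta}.

\begin{variant}\label{griffiths}
In Set up \ref{basic}, let $U\subset Y$ be a connected open set, and let
$\xi\in H^0(U,F^*)$ be non-zero. Then $\log|\xi|^2_{g^*}$ extends from $U\sm\Dl$
to a plurisubharmonic function on $U$.
\end{variant}

\begin{proof}
The function is plurisubharmonic on $U\sm\Dl$, because $g^*$ is Griffiths
semi-negative there. By Theorem \ref{bdd} and \S\ref{psh}\,(a) it extends to
$U\sm Z$. By \S\ref{psh}\,(b) it then extends to $U$.
\end{proof}

This yields \cite[6.3]{MT09}, again on all of $Y$ and with no normal crossing
hypothesis.

\begin{cor}
In Set up \ref{basic}, let $L$ be a line bundle on $Y$ which is a quotient of
$F$ outside a closed analytic set $T$ of codimension at least $2$. Then the
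metric induced by $g$ on $L|_{Y\sm(\Dl\cup T)}$ extends to a singular Hermitian
metric on $L$ with semi-positive curvature.
\end{cor}

\begin{proof}
A frame of $L^{-1}$ on a ball $U$ gives a non-zero section $\xi$ of $F^*$ on
$U\sm T$. The corresponding weight of the quotient metric is
$\log|\xi|^2_{g^*}$. It extends to $U\sm T$ by Variant \ref{griffiths}, and to
$U$ by \S\ref{psh}\,(b). The extensions glue by uniqueness.
\end{proof}

\end{document}
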